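# Diffusive bound on the dynamical exponent of driven-dissipative condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two-dimensional polariton condensates and damped Bose gases quenched from disorder give ordering exponents ranging from $z\approx1$ to $z\approx2$. We prove that late-time relaxation in an infinite system cannot be faster than diffusive, in two complementary regimes of incoherent pumping. With noise of any strength and no Kardar-Parisi-Zhang nonlinearity, a quench into the quasi-ordered phase has an excess free energy that cannot decay as fast as $1/(t\ln^{12}t)$. With an arbitrary nonlinearity and no noise, the kinetic energy of the condensate is not integrable in time. Neither result assumes dynamical scaling. If scaling with a single length holds, both give $z\ge2$.

---

A two-dimensional (2d) condensate quenched from disorder builds up coherence over a length $L(t)\sim t^{1/z}$. For microcavity polaritons, Comaron *et al.* [1] found numerically that $z\approx2$, with the logarithmic correction of the planar XY model [2]. They attributed the value $z\approx1$, reported for a model with an exciton reservoir [3], to early-time transients.

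Later work has not settled whether faster ordering is possible. Simulations of the stochastic Gross-Pitaevskii equation show good scaling collapse with $z$ falling to about $1.7$ at weak damping [4], and $z<2$ is also found without damping [5]. An experiment gives $z\approx2$ for polaritons, but for small perturbations below threshold [6]. A fit over a finite time window cannot decide which value is asymptotic.

The closest analytical results do not decide it either. The energy-scaling method assumes scaling and does not cover the 2d XY case [7]. The Kohn-Otto bounds concern deterministic gradient flows with a conserved order parameter [8]. Masaoka, Soejima and Watanabe [9], building on Ref. [10], proved $z\ge2$ for the spectral gap of reversible Markov chains at criticality. That result does not control a quench in an infinite system, and it does not allow for the Hamiltonian motion of a condensate.

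In this letter we prove diffusive bounds for the quench itself. They allow for vortices and density fluctuations, and they hold however weak the damping is.

***System and method.*** We use the incoherently pumped model of Ref. [1] ($\hbar=1$),

$$
(i-\eta)\,d\psi=\Big[-\frac{\nabla^2}{2m}+gn+\frac i2\Big(\frac{P}{1+n/n_s}-\gamma\Big)\Big]\psi\,dt+\sigma\,dW .\tag{1}
$$

Here $n=|\psi|^2$, $g>0$, the pump $P$ exceeds the loss $\gamma$, and $\eta=P/2\Omega\ge0$ describes frequency-selective pumping. We require $\eta>0$ or $n_s<\infty$, and absorb the Wigner subtraction in the parameters.

The field lives on a periodic $N\times N$ grid of unit spacing, with the nearest-neighbour Laplacian. Initially the $\psi_x$ are independent and identically distributed, with uniform phases and $\langle e^{\varepsilon n}\rangle<\infty$ for some $\varepsilon>0$. The unpumped Wigner vacuum is an example. We let $N\to\infty$, along a subsequence if necessary, before $t\to\infty$.

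A long plane wave has frequency shift $\lambda k^2$, where

$$
\lambda=\frac1{2m}\frac{g_d}{g_d+\eta g},\qquad g_d=\frac{P}{2n_s(1+n_0/n_s)^2},
$$

and $n_0$ is the mean-field density. This is the Kardar-Parisi-Zhang (KPZ) nonlinearity. Together with noise, it is expected to destroy algebraic order at large distances [11]. Unlimited ordering can therefore be expected only if $\lambda=0$ or $\sigma=0$. We treat both cases.

The case $\lambda=0$ is $n_s=\infty$. In the frame rotating at frequency $(P-\gamma)/2\eta$, and after rescaling time, Eq. (1) becomes the stochastic Gross-Pitaevskii equation (see also [12]),

$$
d\psi_x=-(1+ib)\nabla_xH\,dt+\sqrt2\,dW_x,\qquad
H=J\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+\sum_x(un_x^2-\mu n_x).\tag{2}
$$

Here $b=1/\eta$, $J,u>0$, $\nabla_x$ is the gradient in $\psi_x\in\mathbb C=\mathbb R^2$, and the $W_x$ are standard planar Brownian motions. The noise strength is absorbed in $H$, and the steady state is $\pi\propto e^{-H}$.

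We follow the excess free energy per site and the kinetic energy,

$$
h_N(t)=\frac1{N^2}\int p_t\ln\frac{p_t}{\pi},\qquad h=\limsup_{N\to\infty}h_N,\qquad \mathcal K(t)=\langle|\nabla\psi|^2\rangle_t,
$$

where $p_t$ is the distribution at time $t$.

Let $M_R$ be the sum of $\psi_x$ over an $R\times R$ block. We call a state *quasi-ordered* if, for some $\alpha<2$ and all large $R$,

$$
\langle|M_R|^2\rangle\ge cR^{4-\alpha},\qquad \langle|M_R|^4\rangle\le C\langle|M_R|^2\rangle^2 .\tag{3}
$$

These are the usual static properties of the Berezinskii-Kosterlitz-Thouless phase: algebraic coherence, $g^{(1)}_{SS}\gtrsim r^{-\alpha}$, and a bounded Binder ratio.

***Bounds on dynamical scaling.*** The first result treats the noise exactly.

**Theorem 1.** *For Eq. (2), with any finite $b$, either*

$$
\limsup_{t\to\infty}\;t\,(\ln t)^{12}\,h(t)=\infty,\tag{4}
$$

*or the system converges, along $t=2^j$, to a Gibbs state that is not quasi-ordered. Every quench into the quasi-ordered phase therefore obeys Eq. (4).*

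The proof is in the Supplementary Material, and its idea is the following. In the steady state, influence crosses a distance $r$ in a time $t$ with weight at most $e^{-r^2/t}$, up to logarithms in the exponent. A relaxing state can make such rare events typical by spending the free energy $r^2h$ stored in a square of side $r$. In 2d both quantities scale as $r^2$, so faster-than-diffusive propagation requires $h\gtrsim1/t$, whatever the distance. But if $h\ll1/t$, regions larger than $\sqrt t$ are already in equilibrium while still mutually uncorrelated. This contradicts quasi-order. The argument needs no spontaneous symmetry breaking, which is absent here.

For $\lambda\ne0$ no free energy is available, and we use the kinetic energy instead.

**Theorem 2.** *Consider Eq. (1), or the reservoir model of Ref. [3], with the random initial state above and no subsequent noise. Suppose that the condensate does not die out: for each $\delta>0$, the fraction of sites whose densities lie within $\delta$ of their mean-field values does not tend to zero. Then*

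$$
\int_0^\infty\mathcal K(t)\,dt=\infty .\tag{5}
$$

This holds for any $\lambda$ and includes frequency-independent pumping. It rests on a speed limit for a phase correlator $\mathcal G$ defined in the Supplementary Material,

$$
|\mathcal G(r,t)-\mathcal G(r,s)|\le2[X(t)-X(s)]+C\int_s^t(\mathcal K+\sigma^2)\,dt' .\tag{6}
$$

Here $X\in[0,1]$ is a smoothed fraction of condensed sites. Equation (6) holds for the full model (1), with both noise and KPZ nonlinearity, uniformly in $r$ and $N$.

To obtain an exponent, suppose that a single length $L(t)=t^{1/z+o(1)}$ governs the ordering. Free vortices then have density of order $L^{-2}$ and energy of order $\ln L$ each, so $h$ in the first case, and $\mathcal K$ in the second, scale as $L^{-2+o(1)}$ [7]. Equations (4) and (5) give

$$
z\ge2 .
$$

The law $L\sim(t/\ln t)^{1/2}$ of Ref. [1] corresponds to an excess energy of order $\ln^2t/t$, and saturates both bounds up to logarithms. In contrast, $z\approx1.7$ [4] cannot describe asymptotic single-length scaling of Eq. (2) at any nonzero damping. Nor can $z\approx1$ [3] do so for the noise-free reservoir model.

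***Summary and outlook.*** We have shown that diffusive ordering is the fastest possible in both limits of the incoherently pumped model where unlimited ordering can be expected. Smaller exponents in these limits must be transients or must signal a second length scale.

The bounds are one-sided and are not pointwise in time. They do not derive the logarithmic correction, and they allow ordering to be arrested, as vortex repulsion may cause for $\lambda\neq0$ [11]. With noise and KPZ nonlinearity both present, as in the simulations of Ref. [1], we obtain only Eq. (6). Parametric pumping and the undamped gas remain open.

---

# Supplementary Material for: Diffusive bound on the dynamical exponent of driven-dissipative condensates

Sections I–III prove Theorem 1. We establish a ballistic light cone, improve it to a diffusive one, and show that fast relaxation then excludes quasi-order. Section IV proves Eq. (6) and Theorem 2.

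Constants $C,c>0$ depend only on the model and the initial distribution. We write $B_\ell=[-\ell,\ell]^2$, $S^{+r}$ for the sites within graph distance $r$ of $S$, and $\partial\Lambda$ for the outer neighbours of $\Lambda$. An *observable on $S$* is a measurable function $A$ of the fields in $S$ with $|A|\le1$. The Markov semigroup of Eq. (2) is $T_t$. In Secs. I–III, $t$ is a large integer and $N\ge t^5$.

## I. Regularisation and ballistic light cone

***Large fields.*** Let $Y=\sum_ye^{-|x-y|}n_y$. The quartic term contributes $-8un_y^2$ to the drift of $n_y$, and the other terms are at most quadratic in the fields. Hence $Y$ has drift at most $C-cY^2$ and quadratic variation rate at most $8Y$.

It follows that $e^{\varepsilon Y}$ has drift bounded above by a constant. Its initial mean is bounded, by independence and Jensen's inequality. The supermartingale maximal inequality gives $\Pr(\sup_{s\le2t}n_x>\rho^2)\le Cte^{-\varepsilon\rho^2}$. With $\rho^2=(12/\varepsilon)\ln t$,

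$$
\Pr\big(|\psi_x(s)|>\rho\text{ for some }x\in B_{t^4},\ s\le2t\big)\le t^{-2}.\tag{S1}
$$

***Regularised dynamics.*** Let each field take values in the square $Q=[-2\rho,2\rho]^2$, with opposite sides identified. Replace each site or bond term $V$ of $H$ by $\vartheta V+(1-\vartheta)\max_QV$. The smooth cutoff $\vartheta$ equals 1 when all arguments of $V$ have modulus at most $\rho$, and 0 when one exceeds $3\rho/2$.

The resulting $\tilde H$ is smooth and periodic, with second derivatives $O(\rho^2)$. Term by term, it is at least $H$ on $Q$ and equals $H$ for fields of modulus at most $\rho$. Configurations are read modulo $Q$ where needed.

Let $\tilde T^\Lambda_\tau$ evolve the sites of $\Lambda$ using $\tilde H$, with all other sites frozen. Let $\tilde\pi_\Lambda$ be the corresponding Gibbs measure, given the frozen values. Integration by parts shows that the generator obeys

$$
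-\langle f_1,\mathcal Lf_2\rangle=\sum_{x\in\Lambda}\int\nabla_x\bar f_1\cdot(1-b\mathsf J)\nabla_xf_2\;d\tilde\pi_\Lambda,\tag{S2}
$$

where $\mathsf J$ is rotation by $90^\circ$. The adjoint dynamics is obtained by $b\to-b$. The identity holds site by site, so $\tilde T^{\Lambda'}$ preserves $\tilde\pi_\Lambda$ for every $\Lambda'\subset\Lambda$.

***Ballistic light cone.*** The next bound is of Lieb-Robinson type [13]. Put $w=\lceil C_0\ln t\rceil$, with $C_0$ large.

**Lemma 1.** *Let $S\subset B_{t^4}$ and $1\le\tau\le t$. Consider two $Q$-valued evolutions from the same configuration. Suppose that each site of $S^{+l}$ either obeys the regularised equation in both or is frozen in both. The other sites may follow any non-anticipating paths. Then the means at time $\tau$ of an observable on $S$ differ by at most $e^{w\tau/2-l}$.*

*Proof.* It suffices to compare each evolution $\psi$ with the one frozen outside $S^{+l}$. Construct a process $\psi'$ that is frozen outside $S^{+l}$, follows the given rules with the same noise on $S^{+l}\setminus S$, and is forced to equal $\psi$ on $S$.

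Let $\delta_j$ be the largest distance between $\psi$ and $\psi'$ on $S^{+j}$. With $v=C\rho^2$, we have $\delta_j(s)\le v\int_0^s\delta_{j+1}$ for $j\le l$, and $\delta_{l+1}\le C\rho$. Thus

$$
\delta_1\le C\rho\,(v\tau)^l/l!\le C\rho\,e^{ev\tau-l}.
$$

The forcing amounts to an extra adapted drift, of size at most $v\delta_1$, on each site of $S$. By Girsanov's theorem and Pinsker's inequality, removing it changes the law by at most $C\sqrt{|S|\tau}\,v\rho\,e^{ev\tau-l}$ in total variation. Since $v=O(\ln t)$, the claim follows. ∎

Apply the lemma to the regularised process in $\Lambda$ whose boundary values are supplied by the true process. The two agree outside the event in Eq. (S1). So, if $A$ is an observable on $S$ and $S^{+wt}\subset\Lambda\subset B_{t^4-1}$,

$$
\big\langle|T_tA-\tilde T_t^\Lambda A|\big\rangle_s\le3t^{-2},\qquad s=0\text{ or }t.\tag{S3}
$$

## II. Diffusive light cone

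***Steady state.*** We use exponential weights, following Davies [14]. Related Gaussian bounds are known for non-reversible random walks [15]. Here the weight acts on the size of the support of a many-body observable.

**Lemma 2.** *Let $A$ be an observable on $S$, with $S^{+r}\subset\Lambda'\subset\Lambda\subset B_{t^4-1}$ and $t\ln^5t\le r^2\le w^2t^2$. For all boundary values,*

$$
\|\tilde T_t^\Lambda A-\tilde T_t^{\Lambda'}A\|_{L^2(\tilde\pi_\Lambda)}\le\exp\Big(-\frac{c\,r^2}{t\ln^3t}\Big).
$$

*Proof.* Work in complex $L^2(\tilde\pi_\Lambda)$ and put $U=\tilde T_1^\Lambda$. Let $\Pi_j$ be the conditional expectation given the fields in $S^{+j}\cap\Lambda$. Set $\Pi_{-1}=0$, $\Delta_j=\Pi_j-\Pi_{j-1}$ and $\mathcal N=\sum_jj\Delta_j$.

*Step 1: $U$ is nearly banded.* Let $V=\tilde T_1^{\Lambda''}$, where $S^{+(j+l)}\cap\Lambda\subset\Lambda''\subset\Lambda$. By Lemma 1, $(U-V)\Pi_j$ has norm at most $e^{w/2-l}$ on $L^\infty$. Its norm on $L^1$ is at most 2. Riesz-Thorin interpolation gives

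$$
\|(U-V)\Pi_j\|\le\sqrt2\,e^{w/4-l/2}.\tag{S4}
$$

For the smallest allowed $\Lambda''$ we have $\Delta_{j+l+2}V\Pi_j=0$. Applying the same argument to $U^*$, and using $\|U\|\le1$, we find

$$
\|\Delta_{j+l}U\Delta_j\|\le\min\{1,e^{(w-|l|)/2}\}\qquad\text{for all }l\in\mathbb Z.
$$

By orthogonality, $U_l=\sum_j\Delta_{j+l}U\Delta_j$ obeys the same bound. Therefore $U(k)=e^{ik\mathcal N}Ue^{-ik\mathcal N}=\sum_le^{ikl}U_l$ satisfies

$$
\|U''(k)\|\le Cw^3\qquad\text{for }|\mathrm{Im}\,k|\le1/w.\tag{S5}
$$

*Step 2: damping controls the Hamiltonian part.* Let $\|f\|=1$, $f_s=\tilde T^\Lambda_{s/2}f$, $\hat f_s=(\tilde T^{\Lambda}_{s/2})^*f$ and $K=\sqrt{1+b^2}$. Equation (S2) gives $\partial_s\|f_s\|^2=-\|\nabla f_s\|^2$, and likewise for $\hat f_s$. It also gives

$$
\begin{aligned}
|1-\langle f,Uf\rangle|&\le K\int_0^1\|\nabla f_s\|\,\|\nabla\hat f_s\|\,ds\\
&\le\tfrac K2\big(2-\|f_1\|^2-\|\hat f_1\|^2\big)\le K\big(1-|\langle f,Uf\rangle|\big),
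\end{aligned}\tag{S6}
$$

where the last step uses $\langle f,Uf\rangle=\langle\hat f_1,f_1\rangle$.

*Step 3: there is no ballistic term.* Let $\zeta(k)=1-\langle f,U(k)f\rangle$ and $\delta=1-|1-\zeta(0)|$. For real $k$, $U(k)$ is unitarily equivalent to $U$, so Eq. (S6) implies $|\zeta|\le K\,\mathrm{Re}\,\zeta$.

The two functions $K\,\mathrm{Re}\,\zeta\pm\mathrm{Im}\,\zeta$ are thus nonnegative on the real line, and they are at most $C\delta$ at $k=0$. Any nonnegative function $y$ on $\mathbb R$ obeys $y'(0)^2\le2y(0)\sup|y''|$. Hence $|\zeta'(0)|\le C\sqrt{w^3\delta}$.

For $0\le\beta\le1/w$, Taylor's theorem and Eq. (S5) now give

$$
|\langle f,U(-i\beta)f\rangle|\le1-\delta+C\beta\sqrt{w^3\delta}+Cw^3\beta^2\le1+C_1w^3\beta^2 .
$$

*Step 4: iteration.* Berger's inequality [16] implies that if $|\langle f,Zf\rangle|\le a$ for all unit vectors $f$, then $\|Z^j\|\le2a^j$. Apply it to $Z=U(-i\beta)=e^{\beta\mathcal N}Ue^{-\beta\mathcal N}$, with $l=\lfloor r/2\rfloor$ and $\beta=l/(2C_1w^3t)\le1/w$. Since $\mathcal NA=0$, for $j\le t$ we get

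$$
\|(1-\Pi_l)U^jA\|\le2e^{-\beta l+C_1w^3\beta^2t}=2e^{-l^2/(4C_1w^3t)}.
$$

Now take $V=\tilde T_1^{\Lambda'}$ and write $U^t-V^t=\sum_{j<t}V^{t-1-j}(U-V)U^j$. Inserting $\Pi_l+(1-\Pi_l)$ before $U^j$ and using Eq. (S4) gives

$$
\|(U^t-V^t)A\|\le t\big[\sqrt2\,e^{w/4-l/2}+4e^{-l^2/(4C_1w^3t)}\big].
$$

In the stated range of $r$, this implies the lemma. ∎

***Local free energy.*** Let $\Lambda\subset B_{t^4-1}$ be a square of side $\ell$. Define a distribution $\nu$ on $\Lambda\cup\partial\Lambda$ by drawing the boundary from $p_t$ and the interior from the conditional Gibbs measure of $H$. Define $\tilde\nu$ in the same way with $\tilde H$. The relative entropy $D_\Lambda$ of the marginal of $p_t$ with respect to $\nu$ satisfies

$$
D_\Lambda\le C\ell^2h_N(t).\tag{S7}
$$

To see this, place at least $cN^2/\ell^2$ mutually non-adjacent translates of $\Lambda$ on the torus. Given the remaining sites, $\pi$ is a product over these squares. By the chain rule, $N^2h_N$ is at least a sum of conditional relative entropies, one for each square. By convexity, each can only decrease when the conditioning is reduced to the boundary of that square. It then equals $D_\Lambda$, by translation invariance.

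Let $G$ be the event that all fields on $\Lambda\cup\partial\Lambda$ have modulus at most $\rho$. The two Boltzmann weights agree on $G$, and the regularised partition function is the smaller one. Therefore

$$
\mathbf 1_G\,\nu\le\tilde\nu.\tag{S8}
$$

***Relaxing state.*** We transfer Lemma 2 to $p_t$ with the entropy inequality, as in the theory of hydrodynamic limits [17].

**Lemma 3.** *Let $A$ be an observable on $S\subset B_d$, with $d\le t^3$ and $t\ln^5t\le r^2\le t^6$. Then*

$$
\big\langle|T_tA-\tilde T_t^{S^{+r}}A|\big\rangle_t\le C\ln^4t\,\Big[\Big(1+\frac{d^2}{r^2}\Big)t\,h_N(t)+\frac t{r^2}\Big]+\frac1t .
$$

*Proof.* Put $r_0=r$ and $\Lambda_0=S^{+r}$. For $j\ge1$, put $r_j=2^{j-1}(d+r)$ and $\Lambda_j=B_{2r_j}$, so that $S^{+r_j}\subset\Lambda_j$. Stop at the first index $j_*$ with $r_{j_*}\ge wt$. Then $j_*\le C\ln t$, and Eq. (S3) applies to $\Lambda_{j_*}$.

For $j<j_*$, take $\Lambda=\Lambda_{j+1}$ and

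$$
\phi=\tfrac12\mathbf 1_G\,\big|\tilde T_t^{\Lambda_{j+1}}A-\tilde T_t^{\Lambda_j}A\big|\in[0,1].
$$

Lemma 2 and Eq. (S8) give $\langle\phi\rangle_\nu\le e^{-a}$, with $a=cr_j^2/(t\ln^3t)$. The entropy inequality, together with $e^{a\phi}\le1+e^a\phi$, yields

$$
a\langle\phi\rangle_t\le D_\Lambda+\ln\langle e^{a\phi}\rangle_\nu\le Cr_{j+1}^2h_N+\ln2 .
$$

Divide by $a$ and sum over $j$, using $r_{j+1}/r_j\le2+d/r$. By Eq. (S1), the complements of $G$ contribute only $O(t^{-2}\ln t)$. ∎

## III. Decay of the excess free energy

Suppose that Eq. (4) fails, so that $h(t)\le C/(t\ln^{12}t)$ for large $t$. On any finite set of large times, $h_N$ obeys the same bound with a doubled constant once $N$ is large. The estimates below are made at finite $N$ and pass to the limit for continuous observables. Subsequential limits exist by the moment bound of Sec. I.

Fix an integer $\kappa$, on which constants may now depend. For large $R$, let $t_R$ be the largest power of two not exceeding $R^2/\ln^8R$.

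***Blocks are uncorrelated at time $t_R$.*** Let $A_1$ and $A_2$ be observables on two blocks in $B_{\kappa R}$, at distance at least $R$. Put $r=\lfloor R/(20\ln R)\rfloor$, and let $t_0$ be the largest power of two not exceeding $\sqrt R$.

We use $\langle A\rangle_{2t}=\langle T_tA\rangle_t$ successively for $t=t_R/2,t_R/4,\dots,t_0$. At each step, Lemma 3 replaces $T_tA$ by $\tilde T_t^{S^{+r}}A$, where $S$ is the current support. The error is at most

$$
\frac C{\ln^6R}+\frac{Ct\ln^6R}{R^2}+\frac1t .
$$

The last interval, from $t_0$ to $0$, is handled by Eq. (S3) with $\Lambda=S^{+wt_0}$. The errors sum to $O(1/\ln^2R)$.

There are at most $2.2\ln R$ steps, and each enlarges the support by $r+1$. Including the last interval, each block grows by less than $R/4$. The two evolving regions thus never become adjacent, and the evolution of $A_1A_2$ factorises at every step. The two factors are the same functions that are obtained by evolving $A_1$ and $A_2$ separately. At time zero they are independent, so

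$$
|\langle A_1A_2\rangle_{t_R}-\langle A_1\rangle_{t_R}\langle A_2\rangle_{t_R}|\le C/\ln^2R.\tag{S9}
$$

***Blocks stop evolving after time $t_R$.*** Let $A$ be an observable on $S=B_{\kappa R}$, and let $t\ge t_R$ be a power of two. Take $r=\lceil\sqrt t\,\ln^4t\rceil\ge cR$ and $\Lambda=B_{\kappa R+r}$. Lemma 3 gives

$$
\langle A\rangle_{2t}=\langle\tilde T_t^{S^{+r}}A\rangle_t+O(1/\ln^4t).
$$

By Eq. (S7) and Pinsker's inequality, the marginal of $p_t$ is within $C\sqrt{r^2h_N}\le C/\ln^2t$ of $\nu$ in total variation. Equation (S1) then gives $\nu(G^c)\le C/\ln^2t$. By Eq. (S8), the marginal is also within $C/\ln^2t$ of $\tilde\nu$.

Since $\tilde\nu$ is invariant under $\tilde T_t^{S^{+r}}$, we obtain $|\langle A\rangle_{2t}-\langle A\rangle_t|\le C/\ln^2t$. This is summable over $t=2^j$, uniformly in $A$. The local distributions therefore converge, and

$$
|\langle A\rangle_\infty-\langle A\rangle_{t_R}|\le C/\ln R.\tag{S10}
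$$

The limit is invariant under translations and phase rotations. It is a Gibbs state, by Eq. (S7) and $h\to0$.

***The limit is not quasi-ordered.*** Suppose that it obeys Eq. (3), and write $\Sigma(R)=\langle|M_R|^2\rangle_\infty$. Normalise the field sums over two separated blocks by $\sqrt{\Sigma(R)}$, and truncate their moduli at a level $q$.

The truncated variables have zero mean, by phase symmetry. The fourth-moment bound makes the truncation error at most $C/q$ in $L^2$. By Eqs. (S9) and (S10), the covariance of the normalised sums is at most $C/q+Cq^2/\ln R$. It therefore tends to zero as $R\to\infty$.

Divide a block of side $\kappa R$ into $\kappa^2$ blocks of side $R$. Each is within distance $R$ of at most nine of them, itself included. Hence $\Sigma(\kappa R)\le10\kappa^2\Sigma(R)$ for large $R$, and

$$
\Sigma(\kappa^j)\le C(10\kappa^2)^j .
$$

If $\kappa$ is chosen so that $\kappa^{2-\alpha}>10$, this contradicts $\Sigma(R)\ge cR^{4-\alpha}$. Theorem 1 follows. ∎

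## IV. Decay of the kinetic energy with KPZ nonlinearity

***Local dynamics.*** Without noise, the reservoir model of Ref. [3] reads

$$
\dot\psi=\mathcal D\nabla^2\psi+\big[\tfrac12(\mathcal Rn_R-\gamma)-i(gn+g_Rn_R)\big]\psi,\qquad \dot n_R=P-(\gamma_R+\mathcal Rn)n_R,
$$

with complex $\mathcal D$ and $P>\gamma\gamma_R/\mathcal R$. We take a uniform initial reservoir, so $n_R$ remains bounded. Equation (1) has the same coupling term, with $\mathcal D=(\eta+i)/[2m(1+\eta^2)]$.

Let $\theta=\arg\psi$, and let $y=n$ or $y=(n,n_R)$. An uncoupled site obeys $\dot y=f(y)$ and $\dot\theta=-\omega(y)$. Its mean-field point $y_0$ is linearly stable:

- For Eq. (1), $f'(n_0)=-2n_0(g_d+\eta g)/(1+\eta^2)<0$.
- For the reservoir model, the Jacobian has trace $-(\gamma_R+\mathcal Rn_0)<0$ and determinant $\gamma\mathcal Rn_0>0$.

Near $y_0$, define the asymptotic phase [18]

$$
\Theta=\theta-\int_0^\infty[\omega(y(s))-\omega_0]\,ds,\qquad\omega_0=\omega(y_0),
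$$

where $y(s)$ is the uncoupled trajectory starting at $y$. It is smooth, because the derivatives of the flow decay exponentially. Under the uncoupled flow, $\dot\Theta=-\omega_0$.

Let $\chi(y)\in[0,1]$ be a smooth nonincreasing function of a quadratic Lyapunov function for $y_0$. Choose it equal to 1 near $y_0$ and supported in a small neighbourhood of $y_0$. Then $\varpi=f\cdot\nabla_y\chi\ge0$. Define

$$
F=\chi e^{i\Theta},\qquad X=\langle\chi\rangle,\qquad\mathcal G(r)=\langle F_0^*F_r\rangle .
$$

Both $F$ and $\chi$ have bounded first and second derivatives in the site variables $\xi=\psi$ or $\xi=(\psi,n_R)$.

***Speed limit.*** The on-site motion gives $\dot F=-i\omega_0F+\varpi e^{i\Theta}$. It contributes at most $2\langle\varpi\rangle$ to $|\dot{\mathcal G}|$.

The coupling contributes $\langle F_0^*F'_r[\mathcal D\nabla^2\psi_r]\rangle$ and a similar term at site $0$, where $F'$ is the real-linear derivative in $\psi$. By translation invariance we may sum by parts, which moves one lattice derivative onto $F_0^*F'_r$. The result is at most $C\langle|\nabla\xi|^2\rangle$, uniformly in $r$. Noise adds an Itô term of size at most $C\sigma^2$.

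Treating $X$ in the same way, we find

$$
|\dot{\mathcal G}|\le2\langle\varpi\rangle+C\big(\langle|\nabla\xi|^2\rangle+\sigma^2\big),\qquad
\dot X\ge\langle\varpi\rangle-C\big(\langle|\nabla\xi|^2\rangle+\sigma^2\big).\tag{S11}
$$

Eliminating $\langle\varpi\rangle$ and integrating proves Eq. (6).

For the reservoir model we also need to control $\nabla n_R$. Let $\delta$ denote the difference across a bond, and a bar the average over its ends. Then

$$
\delta\dot n_R=-(\gamma_R+\mathcal R\bar n)\,\delta n_R-\mathcal R\bar n_R\,\delta n,\qquad|\delta n|\le2\sqrt{\bar n}\,|\delta\psi| .
$$

Completing the square gives $\frac12\partial_t(\delta n_R)^2\le-\gamma_R(\delta n_R)^2+\mathcal R\bar n_R^2|\delta\psi|^2$. So $\langle|\nabla\xi|^2\rangle$ is integrable in time whenever $\mathcal K$ is.

***Absence of order at finite times.*** Set $\sigma=0$ and fix a time $s$. The gain is bounded above, so

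$$
|\psi_x(t)|\le e^{Ct}\sum_{x'}e^{-|x-x'|}|\psi_{x'}(0)| .
$$

The same bound holds for the equation restricted to $B_l$, with zero field outside. With probability tending to one as $l\to\infty$, both solutions therefore have $n\le C_s\ln l$ on $B_{l+1}$ up to time $s$.

The Lipschitz constant of the equation is then $O(\ln l)$. Iterating as in Lemma 1, the two solutions differ at the origin by at most $(C_s\ln l)^{l+1}/l!$, which tends to zero. Together with the bound on $|\psi_x|$, this shows that $\mathcal G$, $X$ and $\mathcal K$ converge as $N\to\infty$. It also shows that distant sites become independent. Since $\langle F\rangle=0$ by phase symmetry,

$$
\lim_{r\to\infty}\mathcal G(r,s)=0.\tag{S12}
$$

***Divergence of the time integral.*** The last step resembles the ergodicity argument against freezing in zero-temperature Ising dynamics [19]. Suppose that $\int_0^\infty\mathcal K\,dt<\infty$. Then

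$$
I(s)=\int_s^\infty\langle|\nabla\xi|^2\rangle\,dt\to0\qquad\text{as }s\to\infty .
$$

By Eq. (S11), $X-CI$ is nondecreasing. It is also bounded, so $X$ has a limit $X_\infty$. This limit is positive because the condensate does not die out.

Choose times $t_j\to\infty$ along which $\langle|\nabla\xi|^2\rangle\to0$. For fixed $r$ we then have $\mathcal G(r,t_j)-\mathcal G(0,t_j)\to0$, while $\mathcal G(0,t_j)\ge X(t_j)^2$. Integrating Eq. (S11) from $s$ to $t_j$ and letting $j\to\infty$ gives

$$
X_\infty^2\le|\mathcal G(r,s)|+2[X_\infty-X(s)]+CI(s).
$$

Let $r\to\infty$, using Eq. (S12), and then let $s\to\infty$. The right-hand side tends to zero, which contradicts $X_\infty>0$. Theorem 2 follows. ∎

## References

1. P. Comaron, G. Dagvadorj, A. Zamora, I. Carusotto, N. P. Proukakis and M. H. Szymańska, Phys. Rev. Lett. **121**, 095302 (2018); arXiv:1708.09199.
2. B. Yurke, A. N. Pargellis, T. Kovacs and D. A. Huse, Phys. Rev. E **47**, 1525 (1993).
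3. M. Kulczykowski and M. Matuszewski, arXiv:1702.00654.
4. A. J. Groszek, P. Comaron, N. P. Proukakis and T. P. Billam, arXiv:2006.13284.
5. A. J. Groszek and T. P. Billam, arXiv:2601.02687.
6. I. Gnusov *et al.*, arXiv:2605.02397.
7. A. J. Bray and A. D. Rutenberg, Phys. Rev. E **49**, R27 (1994); A. D. Rutenberg and A. J. Bray, Phys. Rev. E **51**, 5499 (1995).
8. R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).
9. R. Masaoka, T. Soejima and H. Watanabe, arXiv:2406.06415 and arXiv:2502.09908.
10. D. Gosset and Y. Huang, Phys. Rev. Lett. **116**, 097202 (2016).
11. E. Altman, L. M. Sieberer, L. Chen, S. Diehl and J. Toner, Phys. Rev. X **5**, 011017 (2015); G. Wachtel, L. M. Sieberer, S. Diehl and E. Altman, Phys. Rev. B **94**, 104520 (2016).
12. A. Chiocchetta, A. Gambassi and I. Carusotto, in *Universal Themes of Bose-Einstein Condensation* (Cambridge University Press, 2017), p. 409.
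13. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
14. E. B. Davies, *Heat Kernels and Spectral Theory* (Cambridge University Press, 1989).
15. P. Mathieu, arXiv:math/0509257; N. Dungey, arXiv:math/0703530.
16. C. Pearcy, Michigan Math. J. **13**, 289 (1966).
17. M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).
18. Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).
19. S. Nanda, C. M. Newman and D. L. Stein, in *On Dobrushin's Way* (American Mathematical Society, 2000), p. 183.
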